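\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}

\title{The power and the limits of \\ matrix multiplication from infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
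\maketitle

\begin{abstract}
Blasiak, Cohn, Grochow, Pratt, and Umans extended the group-theoretic approach to matrix multiplication to infinite groups. They proposed to prove $\omega=2$ by finding sets of size $q^{n^2/2-o(n)}$ in $\GL_n$ with the triple product property and separating polynomials of degree $q^{1+o(1)}$. We prove a barrier for this proposal and a completeness theorem for their general framework.

The barrier applies to sets whose entries lie in a fixed number field and have $q^{o(1)}$ bits. The separating polynomials may be arbitrary. Such sets cannot all be larger than $q^{n^2/2-n/6+1/2+o(1)}$, so they do not meet the target. In a simple algebraic group, whether classical or exceptional, they give no bound better than $\omega\le3$ in the limit of large degree. The proof uses the determinant method to move the sets to a finite field whose size is close to the degree, and then uses quasirandomness. It does not cover border-separating polynomials.

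When other representations are allowed, the framework loses nothing. Every rational bilinear algorithm can be realized in it up to a constant factor in the matrix size. We deduce that the infimum of the bounds obtainable from the single group $\SL_2(\Z)$ is exactly $\omega$. The same holds for every group with a finite-index subgroup that maps onto a nonabelian free group.
\end{abstract}

\section{Introduction}

The exponent $\omega$ of matrix multiplication is the infimum of the numbers $\tau$ such that two $n\times n$ complex matrices can be multiplied in $O(n^\tau)$ arithmetic operations. The best known bound is $\omega\le 9/4$, proved recently by OpenAI \cite{OAI26} (see also \cite{Li26}). Whether $\omega=2$ remains open.

Cohn and Umans \cite{CU03} showed how to bound $\omega$ using three subsets of a finite group, and \cite{CKSU05} obtained nontrivial bounds in this way. Blasiak, Cohn, Grochow, Pratt, and Umans \cite{BCGPU24} then removed the requirement that the group be finite. Let $X,Y,Z$ be finite nonempty subsets of a group $G$. \emph{Separating functions} for $(X,Y,Z)$ are functions $f_{x,z}\colon G\to\C$, one for each $x\in X$ and $z\in Z$, such that
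\begin{equation}\label{eq:sep}
f_{x,z}(x'y^{-1}y'z'^{-1})=
\begin{cases}1&\text{if $x'=x$, $y'=y$, and $z'=z$,}\\0&\text{otherwise,}\end{cases}
\end{equation}
for all $x'\in X$, $y,y'\in Y$, and $z'\in Z$. Such functions exist exactly when $x'y^{-1}y'z'^{-1}=xz^{-1}$ forces $x'=x$, $y'=y$, and $z'=z$. This is the \emph{triple product property} (TPP).\footnote{The TPP is often stated for the inverses of the three sets. We use the form needed for the embedding in \cite{BCGPU24}. Equation \eqref{eq:sep} combines it with Definition~2.1 of that paper.}

\begin{theorem}[{\cite[Theorem~2.2]{BCGPU24}}]\label{thm:framework}
Let $\cR$ be a finite set of finite-dimensional complex representations of $G$. If $(X,Y,Z)$ has separating functions in the linear span of the matrix entries of the representations in $\cR$, then
\[
(|X|\,|Y|\,|Z|)^{\omega/3}\le\sum_{\rho\in\cR}(\dim\rho)^\omega .
\]
\end{theorem}

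We call such a quadruple $(X,Y,Z,\cR)$ a \emph{construction} in $G$. It \emph{certifies} a number $\tau>0$ if
\[
(|X|\,|Y|\,|Z|)^{\tau/3}>\sum_{\rho\in\cR}(\dim\rho)^\tau .
\]
This inequality persists when $\tau$ is increased, so it implies $\omega<\tau$.

The main proposal of \cite{BCGPU24} is to take $G$ to be a matrix group and the $f_{x,z}$ to be polynomials of degree at most $s$ in the matrix entries. The set $\cR$ is then the set $\cR_s$ of irreducible representations whose entries span these polynomials. Their key question is whether $\GL_n$ contains three sets of size at least $q^{n^2/2-o(n)}$ with separating polynomials of degree $q^{1+o(1)}$. Here $q\to\infty$ for each fixed $n$. A positive answer would imply $\omega=2$. They also suggest trying other Lie groups, and they ask what can be done with other infinite groups and with a single fixed group.

Finite groups of Lie type cannot prove $\omega=2$, because they are too quasirandom \cite{BCGPU23}. That argument counts elements of a finite group, so it does not apply to Lie groups, and we know of no earlier barrier for separating polynomials. In the other direction, the constructions of \cite{BCGPU24} do not give a nontrivial bound on $\omega$. We address both sides.

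\subsection{First main contribution: a barrier for simple groups}

Our barrier depends on the size of the entries of the matrices in $X$, $Y$, and $Z$. Fix a number field $K\subseteq\C$ with ring of integers $\cO$.

\begin{definition}
A matrix $g\in\GL_N(K)$ has \emph{height at most $H$} if $g=M/m$, where $m\ne0$ and the entries of $M$ lie in $\cO$, and all of these numbers have absolute value at most $H$ under every embedding of $K$ in $\C$. A set has height at most $H$ if all its elements do. We always assume $H\ge2$ and $s\ge1$.
\end{definition}

For $K=\Q$, the quantity $\log H$ measures the number of bits in an entry. By a \emph{simple group} we mean a connected, almost simple linear algebraic group. Examples are $\SL_n$, the symplectic groups, $\mathrm{SO}_n$ for $n\ge5$, and the five exceptional types.

\begin{maintheorem}\label{thm:A}
Let $G\subseteq\SL_N(\C)$ be a simple group of dimension $D$ and rank $r$, defined over $K$. Suppose $X,Y,Z\subseteq G(K)$ have height at most $H$ and have separating polynomials of degree at most $s$. Then
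\[
|X|\,|Y|\,|Z|\le C\,(s\log H)^{(3D-r)/2},
\]
where $C$ depends only on $G$ and $K$. Consequently, if $\log H\le s^{o(1)}$ as $s\to\infty$, then for each $\tau<3$ the construction $(X,Y,Z,\cR_s)$ fails to certify $\tau$ once $s$ is large.
\end{maintheorem}

The exponent $(3D-r)/2$ is the growth exponent of $\sum_{\rho\in\cR_s}(\dim\rho)^3$, so it is exactly the threshold for a nontrivial bound. The separating polynomials may have arbitrary complex coefficients, and the three sets need not come from subgroups or submanifolds. Real forms such as $\mathrm{SU}_n$ and $\mathrm{SU}_{n/2,n/2}$ are covered, since they lie in the complex group. The height condition allows entries as large as $\exp(s^{o(1)})$.

The proof uses the separating polynomials in two ways. They show that $XY^{-1}$ and $YZ^{-1}$ are sets on which polynomials of degree $s$ can interpolate any function. They also give a hypersurface of degree at most $s$ that contains a product of large subsets of these two sets. We show that an interpolation set of small height keeps most of its size modulo most primes of norm about $s\log H$. Modulo such a prime the hypersurface is a small part of the group. Quasirandomness says that it cannot contain the product of two large sets.

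The passage to finite fields adapts the determinant method \cite{BP89,HB02} and the larger sieve \cite{Gal71}. It is close in spirit to results showing that sets which occupy few residue classes must be algebraic \cite{HV09,Wal12}. The last step is Gowers's theorem \cite{Gow08}, which also underlies the finite barrier of \cite{BCGPU23}. We cannot apply that barrier directly, because the TPP need not survive the reduction. Our argument needs only one polynomial to survive.

\subsection{Second main contribution: the key question for $\GL_n$}

The group $\GL_n$ needs an extra argument, because a polynomial in the determinant alone can vanish on a very large product set.

\begin{maintheorem}\label{thm:B}
Let $n\ge2$. Suppose $X,Y,Z\subseteq\GL_n(K)$ have height at most $H$ and have separating polynomials of degree at most $s$. Then
\[
(|X|\,|Y|\,|Z|)^{1/3}\le C\,s^{n^2/2-n/6+1/2}\,(\log H)^{(2n^2-n+3)/6},
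\]
where $C$ depends only on $n$ and $K$. If $\log H\le s^{o(1)}$, then for each $\tau<6n/(2n+3)$ the construction $(X,Y,Z,\cR_s)$ fails to certify $\tau$ once $s$ is large.
\end{maintheorem}

Thus the key question has a negative answer for sets over a fixed number field whose entries have $q^{o(1)}$ bits. The shortfall in the exponent is linear in $n$, and the resulting bounds on $\omega$ tend to $3$ as $n$ grows. More quantitatively, any solution over a fixed number field must have $\log H\ge q^{(1/2-o(1))/n}$, where $o(1)\to0$ as $n\to\infty$.

\subsection{Third main contribution: the general framework is complete}

One might suspect from these results that Theorem~\ref{thm:framework} is too restrictive to reach the true value of $\omega$. It is not. Let $\omega_{\mathrm{sep}}(G)$ be the infimum of the numbers certified by constructions in $G$, so that $\omega_{\mathrm{sep}}(G)\ge\omega$. A group is called \emph{large} if it has a finite-index subgroup that maps onto a nonabelian free group.

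\begin{maintheorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item For every $\tau>\omega$ there are $n$ and $t$ such that $\tau$ is certified by a construction in the Lie group $\SL_n(\C)^t$. The three sets consist of integer matrices, the separating polynomials are linear, and $\cR$ consists of the $t$ defining representations.
\item Every large group $G$ satisfies $\omega_{\mathrm{sep}}(G)=\omega$, even if only irreducible representations are allowed.
\end{enumerate}
\end{maintheorem}

Large groups include $\SL_2(\Z)$, nonabelian free groups, and the fundamental groups of closed orientable surfaces of genus at least two. This answers the questions in \cite[\S4]{BCGPU24} about other infinite groups and about a single fixed group: one fixed group can do as well as any algorithm. In particular, $\omega=2$ if and only if Theorem~\ref{thm:framework} proves it in $\SL_2(\Z)$. By \cite{OAI26}, constructions in $\SL_2(\Z)$ certify every $\tau>9/4$. In contrast, Theorem~\ref{thm:A} shows that small-height subsets of the same group give nothing in the limit when the representations are $\cR_s$.

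\subsection{Scope of the results}

We do not improve the bound on $\omega$. Theorem~\ref{thm:C} transfers algorithms into the framework, and it does not produce new ones. We also do not settle the key question in full. Theorems~\ref{thm:A} and~\ref{thm:B} leave open sets of very large height and sets that do not lie over a fixed number field. They also leave open the \emph{border}-separating polynomials of \cite[Definition~2.5]{BCGPU24}, which are used in the Lie algebra constructions of that paper.

\subsection{Paper outline}

Section~\ref{sec:reduction} develops three facts about reduction modulo primes. Section~\ref{sec:barrier} combines them to prove Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:complete} proves Theorem~\ref{thm:C} and can be read on its own. Section~\ref{sec:conclusion} lists open problems. Two elementary lemmas are proved in Appendix~\ref{app}. We follow $\SL_2$ as a running example.

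\section{From number fields to finite fields}\label{sec:reduction}

In this section and the next, constants may depend on $K$ and on the matrix group, but on nothing else. Enlarging $K$ does not increase heights, so we assume that the simple group $G$ splits over $K$.

\subsection{Heights and random primes}

If $g=M/m$, then $g^{-1}=m\,\mathrm{adj}(M)/\det M$. Hence a product of boundedly many matrices of height at most $H$ and their inverses has height at most $H^{O(1)}$. Such a change affects $\log H$ only by a constant factor.

For a nonzero prime ideal $\fp$ of $\cO$, write $\cO_\fp$ for the localization, $v_\fp$ for the valuation, and $Q=|\cO/\fp|$ for the norm. A matrix is \emph{$\fp$-integral} if it lies in $\GL_N(\cO_\fp)$. This holds for $M/m$ whenever $\fp\nmid m\det M$. For $A\subseteq\GL_N(K)$, let $\bar A\subseteq\GL_N(\F_Q)$ be the set of reductions of the $\fp$-integral elements of $A$.

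A \emph{random prime at scale $P$} is a uniformly random $\fp$ with $P<Q\le2P$. We always take $P$ larger than a suitable constant. By the prime ideal theorem there are then $\Omega(P/\log P)$ such primes. Suppose $\alpha\in\cO$ is nonzero and all its conjugates have absolute value at most $e^L$. Taking the norm of $\alpha$ gives $\sum_\fp v_\fp(\alpha)\log|\cO/\fp|\le[K:\Q]L$, and therefore
\begin{equation}\label{eq:avg}
\E_\fp\,v_\fp(\alpha)=O(L/P).
\end{equation}

\subsection{Interpolation sets stay large}

\begin{definition}
A finite set $A$ of $N\times N$ matrices is \emph{$s$-independent} if every function $A\to\C$ is the restriction of a polynomial of degree at most $s$.
\end{definition}

An $s$-independent set can have about $s^{N^2}$ elements. The next lemma says that primes only slightly larger than $s$ already distinguish most of them.

\begin{lemma}\label{lem:sieve}
Let $A\subseteq\GL_N(K)$ be $s$-independent and of height at most $H$. For a random prime at scale $P$,
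\[
\E_\fp\bigl(|A|-|\bar A|\bigr)=O\Bigl(\frac{s\log H}{P}\Bigr)\,|A|.
\]
\end{lemma}

\begin{proof}
Write $A=\{M_1/m_1,\dots,M_\ell/m_\ell\}$ as in the definition of height. Form the matrix whose $i$th row lists the values at $(m_i,M_i)$ of all monomials of degree exactly $s$ in $1+N^2$ variables. This row is $m_i^s$ times the list of values at $M_i/m_i$ of all monomials of degree at most $s$. By independence the matrix has rank $\ell$, so it has a nonzero $\ell\times\ell$ minor $\Delta\in\cO$.

Every conjugate of $\Delta$ has absolute value at most $\ell!\,H^{s\ell}$. Since $\ell\le(s+1)^{N^2}$, the logarithm of this bound is $O(\ell s\log H)$.

Fix $\fp$, and let $b$ be the number of indices $i$ with $\fp\mid m_i\det M_i$. Among the other indices, two elements of $A$ with the same reduction give rows that are proportional modulo $\fp$. So the matrix has rank at most $|\bar A|+b$ modulo $\fp$. The valuation of a determinant is at least its corank modulo $\fp$, and hence $v_\fp(\Delta)\ge \ell-|\bar A|-b$. It follows that
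\[
\ell-|\bar A|\le v_\fp(\Delta)+\sum_{i=1}^\ell v_\fp(m_i\det M_i).
\]
Now apply \eqref{eq:avg} to each term.
\end{proof}

\subsection{Hypersurfaces stay small}

We use the following standard facts about split simple groups \cite{Ste16}. For all but finitely many $\fp$, the group $G$ reduces to a Chevalley group, with $|G(\F_Q)|=\Theta(Q^D)$. Multiplying root subgroups and a maximal torus gives a fixed map
\[
\varphi\colon\mathbb{A}^{D-r}\times\mathbb{G}_m^{\,r}\to G
\]
whose entries are Laurent polynomials. Over $\cO_\fp$, this map is an isomorphism onto an open subscheme $\Omega$, the \emph{big cell}. By the Bruhat decomposition, only $O(Q^{D-1})$ elements of $G(\F_Q)$ lie outside $\Omega$.

\begin{lemma}\label{lem:zeros}
Let $F$ be a polynomial of degree at most $s$ with complex coefficients, and let $\fp$ be a prime of sufficiently large norm $Q$. The following bounds are uniform in $F$.
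\begin{enumerate}
\item Suppose $F$ does not vanish identically on $G$. Then the $\fp$-integral zeros of $F$ in $G(K)$ have $O(sQ^{D-1})$ distinct reductions.
\item Suppose $F$ is a nonzero polynomial on $n\times n$ matrices. Then there is a set $\Gamma\subseteq\F_Q^\times$ with $|\Gamma|\le s$ such that the following holds for each $\gamma\in\F_Q^\times\setminus\Gamma$. The $\fp$-integral zeros of $F$ in $\GL_n(K)$ whose determinant reduces to $\gamma$ have $O(sQ^{n^2-2})$ distinct reductions.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\sum_jc_jF_j$, where the $c_j\in\C$ are linearly independent over $K$ and the $F_j$ have coefficients in $K$ and degree at most $s$. Each $F_j$ vanishes at every $K$-point at which $F$ does, and some $F_j$ is not identically zero on the group. So we may assume that $F$ has coefficients in $K$.

For the first part, multiply $F\circ\varphi$ by a monomial in the torus coordinates to get a polynomial $\tilde F$ of degree $O(s)$ in $D$ variables. It is nonzero because $\Omega$ is dense. Rescale it so that its coefficients lie in $\cO_\fp$ and at least one is a unit. Its reduction is then a nonzero polynomial, which has $O(sQ^{D-1})$ zeros in $\F_Q^D$ by the Schwartz--Zippel lemma.

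Let $g$ be a $\fp$-integral zero of $F$ whose reduction lies in $\Omega$. Since $\Omega$ is open and $\cO_\fp$ is local, $g=\varphi(w)$ for some $w\in\cO_\fp^{D-r}\times(\cO_\fp^\times)^r$. Then $\tilde F(w)=0$, so the reduction of $w$ is one of the zeros just counted, and it determines the reduction of $g$. The reductions outside $\Omega$ add $O(Q^{D-1})$ possibilities.

For the second part, let $\varphi$ be the map for $\SL_n$, and form $\tilde F(w,\delta)$ in the same way from $F\bigl(\varphi(w)\,\diag(1,\dots,1,\delta)\bigr)$. It has degree at most $s$ in $\delta$, and its reduction is nonzero after rescaling. Let $\Gamma$ be the set of $\gamma\in\F_Q^\times$ at which this reduction vanishes identically in $w$. Then $|\Gamma|\le s$. Every $\fp$-integral $g$ equals $g_0\,\diag(1,\dots,1,\det g)$ with $g_0\in\SL_n(\cO_\fp)$. For $\gamma\notin\Gamma$, the count in the first part applies to $g_0$, with $D=n^2-1$.
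\end{proof}

\subsection{Products of large sets are large}

Gowers \cite[Theorem~3.3]{Gow08} proved the following. Let $L$ be a finite group with no nontrivial irreducible representation of dimension less than $\mu$. If $S_1,S_2,S_3\subseteq L$ satisfy $|S_1|\,|S_2|\,|S_3|>|L|^3/\mu$, then $S_1S_2$ meets $S_3$. Taking $S_3$ to be the complement of $S_1S_2$ gives
\begin{equation}\label{eq:gowers}
|S_1|\,|S_2|>2|L|^2/\mu\quad\Longrightarrow\quad|S_1S_2|>|L|/2 .
\end{equation}

\begin{lemma}\label{lem:mixing}
There are constants $c_1,C_1>0$ such that the following holds for primes of sufficiently large norm $Q$. If $S_1,S_2\subseteq G(\F_Q)$ and $|S_1S_2|<c_1Q^D$, then $|S_1|\,|S_2|\le C_1Q^{2D-r}$.
\end{lemma}

\begin{proof}
Let $L\subseteq G(\F_Q)$ be the image of the $\F_Q$-points of the simply connected cover of $G$. It is a quasisimple subgroup of bounded index. By Landazuri and Seitz \cite{LS74}, its nontrivial irreducible complex representations have dimension $\Omega(Q^r)$. A constant fraction of $S_1$ lies in one coset $aL$, and a constant fraction of $S_2$ lies in one coset $Lb$. Translate these two subsets into $L$, which preserves the size of their product, and apply \eqref{eq:gowers}.
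\end{proof}

\section{A barrier for separating polynomials}\label{sec:barrier}

\subsection{Product sets in hypersurfaces}

The three lemmas combine into a statement that does not mention matrix multiplication.

\begin{proposition}\label{prop:product}
Let $G$ be a simple group of dimension $D$ and rank $r$. Let $A,B\subseteq G(K)$ be $s$-independent and of height at most $H$. If a polynomial of degree at most $s$ vanishes on $AB$ but not on all of $G$, then
\[
|A|\,|B|=O\bigl((s\log H)^{2D-r}\bigr).
\]
\end{proposition}

\begin{proof}
Let $P=C_0\,s\log H$, where $C_0$ is a large constant. By Lemma~\ref{lem:sieve} and Markov's inequality, a random prime at scale $P$ satisfies
\begin{equation}\label{eq:good}
|\bar A|\ge\tfrac{9}{10}|A|\quad\text{and}\quad|\bar B|\ge\tfrac{9}{10}|B|
\end{equation}
with probability at least $4/5$. Fix such a prime. Every element of $\bar A\bar B$ is the reduction of a $\fp$-integral zero of the polynomial, so $|\bar A\bar B|=O(sQ^{D-1})$ by Lemma~\ref{lem:zeros}. Since $Q>C_0\,s\log2$, this is less than $c_1Q^D$ when $C_0$ is large. Lemma~\ref{lem:mixing} now gives $|\bar A|\,|\bar B|\le C_1(2P)^{2D-r}$.
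\end{proof}

To apply the proposition, we extract the two sets from a TPP triple.

\begin{lemma}\label{lem:extract}
Suppose $X,Y,Z$ have separating polynomials of degree at most $s$.
\begin{enumerate}
\item The sets $XZ^{-1}$, $XY^{-1}$, and $YZ^{-1}$ are $s$-independent. Their sizes are $|X|\,|Z|$, $|X|\,|Y|$, and $|Y|\,|Z|$.
\item If $Y_1$ and $Y_2$ are disjoint subsets of $Y$, then every $f_{x,z}$ vanishes on $(XY_1^{-1})(Y_2Z^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:sep}, the polynomial $f_{x,z}$ is $1$ at $xz^{-1}$ and $0$ at $x'z'^{-1}$ for every other pair $(x',z')$. In the same way, $g\mapsto f_{x,z}(gyz^{-1})$ picks out $xy^{-1}$ in $XY^{-1}$, and $g\mapsto f_{x,z}(xy^{-1}g)$ picks out $yz^{-1}$ in $YZ^{-1}$. These polynomials have degree at most $s$, which proves the first part. The second part is the case $y\ne y'$ of \eqref{eq:sep}.
\end{proof}

We also need the size of the other side of the inequality in Theorem~\ref{thm:framework}. The proof of the next lemma is in Appendix~\ref{app:reps}.

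\begin{lemma}\label{lem:reps}
Let $G$ be a simple group of dimension $D$ and rank $r$, or let $G=\GL_n$ with $D=n^2$ and $r=n$. The polynomials of degree at most $s$ span a space of functions on $G$ of dimension $\Theta(s^D)$. For $2\le\tau\le3$,
\[
\sum_{\rho\in\cR_s}(\dim\rho)^\tau=\Omega\bigl(s^{\tau(D-r)/2+r}\bigr).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:A}}

By Lemmas~\ref{lem:extract} and~\ref{lem:reps},
\begin{equation}\label{eq:XZ}
|X|\,|Z|=O(s^D).
\end{equation}
We claim that
\begin{equation}\label{eq:XYYZ}
|X|\,|Y|^2\,|Z|=O\bigl((s\log H)^{2D-r}\bigr).
\end{equation}
If $|Y|=1$, this follows from \eqref{eq:XZ}. Otherwise, split $Y$ into two parts $Y_1,Y_2$, each of size at least $|Y|/3$, and put
\begin{equation}\label{eq:AB}
A=XY_1^{-1}\qquad\text{and}\qquad B=Y_2Z^{-1}.
\end{equation}
These sets are $s$-independent and have height $H^{O(1)}$. Any one of the polynomials $f_{x,z}$ vanishes on $AB$ and equals $1$ at $xz^{-1}$. So Proposition~\ref{prop:product} gives \eqref{eq:XYYZ}. Multiplying \eqref{eq:XZ} by \eqref{eq:XYYZ} and taking a square root proves the bound on $|X|\,|Y|\,|Z|$.

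Now suppose $\log H\le s^{o(1)}$ and $2\le\tau<3$. Then
\[
(|X|\,|Y|\,|Z|)^{\tau/3}\le s^{\tau(3D-r)/6+o(1)}=s^{\tau(D-r)/2+\tau r/3+o(1)}.
\]
Since $\tau r/3<r$, this is eventually smaller than the sum in Lemma~\ref{lem:reps}. No construction certifies a number below $2$, so the proof is complete. \qed

\bigskip\hrule\medskip
\noindent\textbf{Running example in $\SL_2$.} Here $D=3$ and $r=1$, and $\cR_s$ has one representation of each dimension $1,\dots,s+1$. Counting dimensions of spaces of polynomials gives only $|X|\,|Y|\,|Z|=O(s^{9/2})$, and sets of that size would prove $\omega=2$. To certify any $\tau\le3$, the product must exceed $\sum_{j\le s+1}j^3\sim s^4/4$. Theorem~\ref{thm:A} bounds it by $O((s\log H)^4)$.
\medskip\hrule\bigskip

\subsection{Proof of Theorem~\ref{thm:B}}

As before, $|X|\,|Z|=O(s^{n^2})$. The bound on the sizes will therefore follow from
\begin{equation}\label{eq:GL}
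|X|\,|Y|^2\,|Z|=O\bigl((s\log H)^{2n^2-n+3}\bigr).
\end{equation}
This is clear if $|Y|=1$, so assume $|Y|\ge2$. Call a set \emph{concentrated} if at least a $1/(256s)$ fraction of its elements have the same determinant.

\medskip\noindent\textbf{Case 1: all three sets are concentrated.}
Pass to subsets $X_0,Y_0,Z_0$ of relative size at least $1/(256s)$, on each of which the determinant is constant. Choose elements $x_0,y_0,z_0$ of these subsets. The sets $x_0^{-1}X_0$, $y_0^{-1}Y_0$, and $z_0^{-1}Z_0$ lie in $\SL_n(K)$ and have height $H^{O(1)}$. They have the separating polynomials $g\mapsto f_{x,z}(x_0gz_0^{-1})$. Applying \eqref{eq:XYYZ} with $D=n^2-1$ and $r=n-1$ gives
\[
|X_0|\,|Y_0|^2\,|Z_0|=O\bigl((s\log H)^{2n^2-n-1}\bigr).
\]
Multiplying by $(256s)^4$ yields \eqref{eq:GL}.

\medskip\noindent\textbf{Case 2: some set is not concentrated.}
Define $A$ and $B$ by \eqref{eq:AB}, and let $F$ be one of the separating polynomials. Choose $a\in A$ and $b\in B$ independently and uniformly. Then $ab=xy^{-1}y'z^{-1}$, where the four elements are independent and uniform in $X$, $Y_1$, $Y_2$, and $Z$. Conditioning on three of them shows that $\det(ab)$ takes each value with probability at most $3/(256s)$.

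We next show that $\det(ab)$ remains spread out modulo a random prime at scale $P=C_0\,s\log H$. For $\gamma\in\F_Q^\times$, let $\pi_\gamma$ be the probability that $ab$ is $\fp$-integral and its determinant reduces to $\gamma$. Then $\sum_\gamma\pi_\gamma^2$ is the probability that two independent samples $M/m$ and $M'/m'$ of $ab$ are $\fp$-integral and have congruent determinants. If their determinants are congruent but unequal, then $\fp$ divides the nonzero element
\[
m'^n\det M-m^n\det M'
\]
of $\cO$, whose conjugates have absolute value at most $H^{O(1)}$. Hence, by \eqref{eq:avg},
\[
\E_\fp\sum_\gamma\pi_\gamma^2\le\frac{3}{256s}+O\Bigl(\frac{\log H}{P}\Bigr)\le\frac{1}{64s}
\]
when $C_0$ is large. So $\sum_\gamma\pi_\gamma^2\le1/(16s)$ with probability at least $3/4$. By Lemma~\ref{lem:sieve}, \eqref{eq:good} holds with probability at least $4/5$. Fix a prime for which both hold.

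Let $\Gamma$ be the exceptional set for $F$ in Lemma~\ref{lem:zeros}. Since $|\Gamma|\le s$, the Cauchy--Schwarz inequality gives $\sum_{\gamma\in\Gamma}\pi_\gamma\le1/4$. Let $\bar A_\alpha$ and $\bar B_\beta$ be the parts of $\bar A$ and $\bar B$ with determinants $\alpha$ and $\beta$. Choosing one lift of each element of $\bar A$ and $\bar B$, we see that
\[
\sum_{\alpha\beta\notin\Gamma}|\bar A_\alpha|\,|\bar B_\beta|
\ge\Bigl(\frac{81}{100}-\frac14\Bigr)|A|\,|B|\ge\frac{|A|\,|B|}{2}.
\]
If $\alpha\beta\notin\Gamma$, then $|\bar A_\alpha\bar B_\beta|=O(sQ^{n^2-2})$ by Lemma~\ref{lem:zeros}. This is less than $c_1Q^{n^2-1}$ when $C_0$ is large. Translate $\bar A_\alpha$ on the left and $\bar B_\beta$ on the right into $\SL_n(\F_Q)$. Lemma~\ref{lem:mixing} then gives $|\bar A_\alpha|\,|\bar B_\beta|\le C_1Q^{2n^2-n-1}$. There are at most $Q^2$ pairs $(\alpha,\beta)$, so $|A|\,|B|=O(Q^{2n^2-n+1})$. This implies \eqref{eq:GL}.

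\medskip
Finally, suppose $\log H\le s^{o(1)}$. By Lemma~\ref{lem:reps}, a number $\tau\in[2,3]$ is not certified for large $s$ if
\[
\tau\Bigl(\frac{n^2}{2}-\frac n6+\frac12\Bigr)<\tau\,\frac{n^2-n}{2}+n.
\]
This is equivalent to $\tau<6n/(2n+3)$. \qed

\section{Realizing every bilinear algorithm}\label{sec:complete}

\subsection{The construction}

A bilinear algorithm over $\Q$ that multiplies $k\times k$ matrices with $t$ multiplications consists of $k\times k$ rational matrices $U^h,V^h,W^h$, for $h\in[t]$, such that
\begin{equation}\label{eq:alg}
\sum_{h=1}^tW^h_{i_0l_0}\,U^h_{ij}\,V^h_{j'l}=\delta_{ii_0}\,\delta_{jj'}\,\delta_{ll_0}
\end{equation}
for all indices in $[k]$. After rescaling, we may assume that $U^h$ and $V^h$ have integer entries.

\begin{theorem}\label{thm:realize}
Given such an algorithm and any $d\ge1$, let $n=3d+2k+1$. There are sets $X,Y,Z\subseteq\SL_n(\Z)^t$, each of size $dk$, with separating functions that are linear forms in the entries of the $t$ matrices.
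\end{theorem}

We store the coefficients $U^h$ and $V^h$ in the elements of $Y$, and read off their products from a corner of a unitriangular matrix. Computing products in this way is a familiar device (see, for example, \cite{BC92}). The obstacle here is that $y^{-1}y'$ is the identity when $y=y'$, so it retains nothing of $y$ in exactly the case that should contribute. We therefore let $y^{-1}y'$ compute $\delta_{yy'}-1$, and supply the missing $1$ through a coordinate that $Y$ does not touch.

\begin{proof}
Name the basis vectors of $\Z^n$
\[
a_\alpha,\ b_\beta,\ c_\gamma\quad(\alpha,\beta,\gamma\in[d]),\qquad u_i,\ v_l\quad(i,l\in[k]),\qquad o.
\]
Write $E(p,p')$ for the matrix with a single entry $1$, in row $p$ and column $p'$. Each of the three sets is indexed by $[d]\times[k]$. The $h$th components of their elements are
\begin{align*}
x(\alpha,i)_h&=I-E(a_\alpha,u_i)+U^h_{i1}\,E(a_\alpha,o),\\
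y(\beta,j)_h&=I+\sum_{i}U^h_{ij}\,E(u_i,b_\beta)+\sum_{l}V^h_{jl}\,E(b_\beta,v_l),\\
z(\gamma,l)_h&=I-E(v_l,c_\gamma)-V^h_{1l}\,E(o,c_\gamma).
\end{align*}
These matrices are upper unitriangular when the basis is ordered $a,u,b,v,o,c$.

Fix $h$. Write $y(\beta,j)_h=I+S+T$, where $S$ and $T$ are the two sums, and similarly $y(\beta',j')_h=I+S'+T'$. A product of two of these four terms vanishes unless it is an $S$ term followed by a $T$ term. Hence $(I+S+T)^{-1}=I-S-T+ST$, and
\[
M:=y(\beta,j)_h^{-1}\,y(\beta',j')_h=I+(S'-S)+(T'-T)+ST-ST'.
\]
The rows and columns of $M$ indexed by the $a_\alpha$, the $c_\gamma$, and $o$ agree with those of $I$. Moreover,
\[
M[u_i,v_l]=U^h_{ij}V^h_{jl}-\delta_{\beta\beta'}\,U^h_{ij}V^h_{j'l}.
\]

Row $a_{\alpha_0}$ of $x(\alpha,i)_h$ is the transpose of $a_{\alpha_0}+\delta_{\alpha\alpha_0}(-u_i+U^h_{i1}\,o)$. Column $c_{\gamma_0}$ of $z(\gamma,l)_h^{-1}$ is $c_{\gamma_0}+\delta_{\gamma\gamma_0}(v_l+V^h_{1l}\,o)$. Therefore the element
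\[
g=x(\alpha,i)\,y(\beta,j)^{-1}\,y(\beta',j')\,z(\gamma,l)^{-1}
\]
satisfies
\[
g_h[a_{\alpha_0},c_{\gamma_0}]
=\delta_{\alpha\alpha_0}\,\delta_{\gamma\gamma_0}
\bigl(U^h_{i1}V^h_{1l}-U^h_{ij}V^h_{jl}+\delta_{\beta\beta'}\,U^h_{ij}V^h_{j'l}\bigr).
\]
For the indices $(\alpha_0,i_0)$ and $(\gamma_0,l_0)$, define the linear form
\[
f(g)=\sum_{h=1}^tW^h_{i_0l_0}\;g_h[a_{\alpha_0},c_{\gamma_0}].
\]
Applying \eqref{eq:alg} to each of the three terms gives
\[
f(g)=\delta_{\alpha\alpha_0}\,\delta_{\gamma\gamma_0}\,\delta_{ii_0}\,\delta_{ll_0}\,
\bigl(1-1+\delta_{\beta\beta'}\,\delta_{jj'}\bigr).
\]
This is \eqref{eq:sep}, stated in terms of indices. It also shows that different indices give different group elements, so each set has size $dk$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

The exponent of matrix multiplication is the same over $\Q$ as over $\C$, and it is also the exponent of the rank of matrix multiplication \cite[Chapter~15]{BCS97}. Given $\tau>\omega$, fix $\tau'$ with $\omega<\tau'<\tau$. For every large $k$ there is then a rational algorithm with $t\le k^{\tau'}$ multiplications. Apply Theorem~\ref{thm:realize} with $d$ even and $d\ge\max(k,t)$. Then $n$ is odd and $t+2\le n\le6d$.

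\medskip\noindent\textbf{Step 1: products of special linear groups.}
Let $\cR$ consist of the projections $\rho_1,\dots,\rho_t$ of $\SL_n(\C)^t$ onto its factors. The construction certifies $\tau$ if $(dk)^\tau>t\,n^\tau$. This holds whenever $(k/6)^\tau>k^{\tau'}$, and hence for all large $k$. This proves the first part.

\medskip\noindent\textbf{Step 2: a fixed group.}
The groups in Step 1 vary with $k$, but their integer points are all quotients of one free group. The following lemma is proved in Appendix~\ref{app:gen}.

\begin{lemma}\label{lem:gen}
If $n$ is odd and $n\ge t+2$, then $\SL_n(\Z)^t$ is generated by three elements.
\end{lemma}

Let $G$ be large. The free group of rank two has a subgroup of index two that is free of rank three. So $G$ has a subgroup $G_0$ of finite index $m$ that maps onto the free group of rank three. Note that $m$ does not depend on $k$. By Lemma~\ref{lem:gen} there is a surjection $\psi\colon G_0\to\SL_n(\Z)^t$. Choose one preimage of each element of $X$, $Y$, and $Z$. The functions $f_{x,z}\circ\psi$ satisfy \eqref{eq:sep} for the lifted sets.

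Let $\sigma_h$ be the representation of $G$ induced from $\rho_h\circ\psi$. It has dimension $mn$, and its restriction to $G_0$ has $\rho_h\circ\psi$ as a direct summand. Thus each $f_{x,z}\circ\psi$ extends to a linear combination of matrix entries of $\sigma_1,\dots,\sigma_t$. All the products in \eqref{eq:sep} lie in $G_0$, so these extensions are separating functions in $G$. The resulting construction certifies $\tau$ whenever $(k/(6m))^\tau>k^{\tau'}$, and hence for all large $k$. Therefore $\omega_{\mathrm{sep}}(G)=\omega$.

\medskip\noindent\textbf{Step 3: irreducibility.}
Each $\rho_h\circ\psi$ is irreducible. By Clifford's theorem, $\sigma_h$ is completely reducible on the normal core of $G_0$. The core has finite index in $G$, so averaging over its cosets shows that $\sigma_h$ is completely reducible on $G$. Replacing each $\sigma_h$ by its irreducible constituents preserves the span of the matrix entries. It does not increase $\sum_\rho(\dim\rho)^\tau$, since $\tau\ge1$. \qed

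\bigskip\hrule\medskip
\noindent\textbf{Running example in $\SL_2$.} The group $\SL_2(\Z)$ has a free subgroup of rank two and index $12$, so we may take $m=24$. The $e$th tensor power of Strassen's algorithm has $k=2^e$ and $t=7^e$. For $e\ge8$ it gives a construction in $\SL_2(\Z)$ that certifies every $\tau>e\log7/(e\log2-\log144)$. This threshold tends to $\log_27$.
\medskip\hrule\bigskip

\section{Conclusions and open problems}\label{sec:conclusion}

The framework of \cite{BCGPU24} can express the true value of $\omega$, already in one fixed group. Its specialization to polynomials of growing degree on a fixed simple group is much weaker: for sets of small height, it meets the same obstruction as the finite groups of Lie type. Several questions remain.

\begin{itemize}
\item Does Proposition~\ref{prop:product} hold for arbitrary complex points, with the factor $\log H$ removed? This would remove the arithmetic hypotheses from Theorem~\ref{thm:A}.

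\item Does the barrier extend to border-separating polynomials? Families of the form $\exp(\varepsilon A)$ all tend to the identity, so Lemma~\ref{lem:sieve} says nothing about their limits.

\item Can a small subset of $\cR_s$ give a nontrivial bound in a fixed simple group? Theorem~\ref{thm:A} limits the sizes of the sets, but its conclusion about $\omega$ uses all of $\cR_s$.

\item Which groups satisfy $\omega_{\mathrm{sep}}(G)=\omega$? Natural test cases are $\SL_3(\Z)$, the integer Heisenberg group, and a fixed connected Lie group with its continuous representations.

\item Is the original finite framework of \cite{CU03}, in which every irreducible representation is counted, also complete? Our construction depends on the freedom to use only a few representations.
\end{itemize}

\begin{thebibliography}{BCGPU24}

\bibitem[BC92]{BC92} M.~Ben-Or and R.~Cleve, Computing algebraic formulas using a constant number of registers, \emph{SIAM J. Comput.} 21 (1992), 54--58.

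\bibitem[BCGPU23]{BCGPU23} J.~Blasiak, H.~Cohn, J.~A.~Grochow, K.~Pratt, and C.~Umans, Matrix multiplication via matrix groups, ITCS 2023, arXiv:2204.03826.

\bibitem[BCGPU24]{BCGPU24} J.~Blasiak, H.~Cohn, J.~A.~Grochow, K.~Pratt, and C.~Umans, Finite matrix multiplication algorithms from infinite groups, arXiv:2410.14905.

\bibitem[BCS97]{BCS97} P.~B\"urgisser, M.~Clausen, and M.~A.~Shokrollahi, \emph{Algebraic Complexity Theory}, Springer, 1997.

\bibitem[BP89]{BP89} E.~Bombieri and J.~Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} 59 (1989), 337--357.

\bibitem[CKSU05]{CKSU05} H.~Cohn, R.~Kleinberg, B.~Szegedy, and C.~Umans, Group-theoretic algorithms for matrix multiplication, FOCS 2005, arXiv:math/0511460.

\bibitem[CU03]{CU03} H.~Cohn and C.~Umans, A group-theoretic approach to fast matrix multiplication, FOCS 2003, arXiv:math/0307321.

\bibitem[Gal71]{Gal71} P.~X.~Gallagher, A larger sieve, \emph{Acta Arith.} 18 (1971), 77--81.

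\bibitem[Gow08]{Gow08} W.~T.~Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008), 363--387.

\bibitem[HB02]{HB02} D.~R.~Heath-Brown, The density of rational points on curves and surfaces, \emph{Ann. of Math.} 155 (2002), 553--595.

\bibitem[HV09]{HV09} H.~A.~Helfgott and A.~Venkatesh, How small must ill-distributed sets be?, in \emph{Analytic Number Theory: Essays in Honour of Klaus Roth}, Cambridge University Press, 2009.

\bibitem[Li26]{Li26} B.~Li, Semidirect sums of tensors and the matrix multiplication exponent, arXiv:2611.04175.

\bibitem[LS74]{LS74} V.~Landazuri and G.~M.~Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.

\bibitem[OAI26]{OAI26} OpenAI, An upper bound of $9/4$ for the matrix multiplication exponent, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem[Ste16]{Ste16} R.~Steinberg, \emph{Lectures on Chevalley Groups}, American Mathematical Society, 2016.

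\bibitem[Wal12]{Wal12} M.~N.~Walsh, The inverse sieve problem in high dimensions, \emph{Duke Math. J.} 161 (2012), 2001--2022.

\end{thebibliography}

\appendix

\section{Deferred proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:reps}}\label{app:reps}

The first statement is the growth rate of the Hilbert function of an affine variety of dimension $D$.

Let $V$ be the defining representation. The polynomials of degree at most $s$ are spanned by the matrix entries of $V^{\otimes j}$ for $0\le j\le s$, and $\cR_s$ is the set of irreducible constituents of these tensor powers. The entries of inequivalent irreducible representations are linearly independent, so
\[
\sum_{\rho\in\cR_s}(\dim\rho)^2=\Theta(s^D).
\]
Each highest weight in $\cR_s$ is a sum of at most $s$ weights of $V$, and the weight lattice has rank $r$. Hence $|\cR_s|=O(s^r)$. As in the proof of \cite[Corollary~3.4]{BCGPU23}, convexity gives, for $2\le\tau\le3$,
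\[
\sum_{\rho\in\cR_s}(\dim\rho)^\tau
\ge|\cR_s|^{1-\tau/2}\Bigl(\sum_{\rho\in\cR_s}(\dim\rho)^2\Bigr)^{\tau/2}
=\Omega\bigl(s^{r(1-\tau/2)+\tau D/2}\bigr).
\]
This is the claimed bound. \qed

\subsection{Proof of Lemma~\ref{lem:gen}}\label{app:gen}

For $i\ne j$, let $e_{ij}$ be the identity matrix with an extra $1$ in position $(i,j)$. These matrices generate $\SL_n(\Z)$. For distinct $i,j,l$ they satisfy $[e_{ij},e_{jl}]=e_{il}$. Also, $e_{ij}$ commutes with $e_{i'j'}$ when $j\ne i'$ and $j'\ne i$.

Let $c$ be the permutation matrix of the cycle $(1\,2\,\cdots\,n)$, which has determinant $1$ because $n$ is odd. Conjugating $e_{12}$ by powers of $c$ gives every $e_{i,i+1}$, with indices modulo $n$. Commutators then give every $e_{ij}$. So $(c,\dots,c)$ and $(e_{12},\dots,e_{12})$ generate the diagonal copy of $\SL_n(\Z)$ in $\SL_n(\Z)^t$.

Take as third generator
\[
w=(e_{12},e_{13},\dots,e_{1,t+1}).
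\]
Fix $h\in[t]$, and recall that $h+1<n$. The commutator of $w$ with the diagonal element $(e_{h+1,n},\dots,e_{h+1,n})$ is $e_{1n}$ in coordinate $h$ and the identity in every other coordinate. Conjugating it by diagonal elements whose components are signed permutation matrices gives each $e_{ij}$, or its inverse, in coordinate $h$ alone. Thus the three elements generate every factor. \qed

\end{document}
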